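# Closed Form for Dynamical Love Numbers of Black Holes at Next-to-Leading Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical tidal response of a Schwarzschild black hole is known in closed form only at leading-logarithmic accuracy, which leaves the finite part of even the first dynamical Love number undetermined. We obtain the next-to-leading logarithms to all orders in $G$, in dimensional regularization with minimal subtraction. The result holds for scalar, electromagnetic and gravitational tides, for both parities and every multipole $\ell\ge\max(s,1)$. It contains two new constants, which we express through harmonic numbers for general $\ell$. They give the complete response through third order in frequency, and the fourth-order renormalization group equation of any spherical body. The formulas reproduce gravitational and scalar Love numbers previously computed one multipole at a time.

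**Introduction.** In worldline effective field theory [1], the tidal response of a compact body is a function of frequency whose Taylor coefficients are Wilson coefficients. For a Schwarzschild black hole the static coefficient is zero [2,3]. The others, the dynamical Love numbers, are nonzero and run logarithmically.

Let $F$ be the response for spin $s$ and multipole $\ell$, normalized to $F=\eta+O(\eta^2)$, with $\eta=i\omega R_S$ and $R_S=2GM$. Building on [4], Solon [5] found its scheme-independent part. For $\ell\ge1$ it is

$$
F_{\rm LL}=\eta\,e^{2\nu_2\eta^2\tau}+\frac{e^{2\nu_2\eta^2\tau}-1}{2\nu_2},\qquad \tau=t-2\sum_{n\ge2}\zeta_n\eta^{n-1}. \tag{1}
$$

Here $t$ is the running logarithm, and $\nu_2$ is the first coefficient of the renormalized angular momentum $\nu$ of Mano, Suzuki and Takasugi (MST) [6],

$$\delta\equiv\nu-\ell=\nu_2\eta^2+\nu_4\eta^4+\cdots .$$

Equation (1) sums the terms $\eta^n\tau^m$ with $n-2m\le1$. It does not fix the constant accompanying the first logarithm, which is needed in any prediction at that order.

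Such constants must be given in the scheme used for the two-body problem, normally dimensional regularization. In that scheme the scalar response is known through $O(G^7)$ [7]. The gravitational response is known through $\eta^2$ for $\ell=2,3,4$ [8], and through $O(G^9)$, which is $\eta^4$ for the quadrupole [9]. These calculations treat each multipole and order separately. General-$\ell$ results based on the MST solution use other subtractions [10]. The structure of the running is understood to all orders [11,12], but it does not supply the boundary values.

In this Letter we sum all terms with $n-2m\le3$ in the minimal-subtraction scheme of [7,9]. For $\ell\ge2$,

$$
\boxed{\,F_{\rm NLL}=c_2\eta^2+(1+c_3\eta^2)\left[\eta\,e^{2\delta\tau}+\frac{\eta^2+\delta^2}{2\delta}\left(e^{2\delta\tau}-1\right)\right]}\tag{2}
$$

with an error $O(\eta^4)$ at fixed $\eta^2\tau$. The logarithm is $t=\log(\bar\mu R_S)+\gamma_E$, where $\bar\mu^2=4\pi e^{-\gamma_E}\mu^2$. The constants $c_2$ and $c_3$ are given for all multipoles in (11)–(15). The dipole needs one extra term, given in (10). We do not resum the scalar monopole.

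**Renormalization Group.** We work in $D=4-2\epsilon$ and set

$$p=D-3,\qquad \beta=1/p=1+z,\qquad k=\beta\ell,\qquad \kappa=k(k+1).$$

The horizon radius obeys $r_h^p=n_D\mu^{2\epsilon}R_S$, with $n_D=4\pi^{(3-D)/2}\Gamma(\frac{D-1}{2})/(D-2)$. Write each master field of [3,13] as $r^{(D-2)/2}\phi$, and let $\rho=(r/r_h)^p$ and $w=\beta\omega r_h$. The master equations become

$$
(\Delta\phi')'+(w^2W-U)\phi=0,\qquad \Delta=\rho(\rho-1),\qquad W=\frac{\rho^{1+2\beta}}{\rho-1}.\tag{3}
$$

In four of the five sectors $U=\kappa-\sigma^2/\rho$, with $\sigma$ as in Table I. In the Zerilli sector,

$$
U=\kappa+\frac{2\rho_0(\rho_0-1)}{(\rho-\rho_0)^2}+\frac{2(1+\beta)(\rho_0-1)}{\rho-\rho_0},\qquad \rho_0=-\frac{(1+\beta)(1+2\beta)}{2(k-\beta)(k+1+\beta)}.\tag{4}
$$

| Sector | $s$ | $\sigma$ | $\sigma'$ | $P$ |
|---|---|---|---|---|
| scalar | 0 | $0$ | 0 | $1$ |
| electric | 1 | $1$ | 0 | $\ell+p$ |
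| magnetic | 1 | $\beta$ | 1 | $1$ |
| magnetic, $B$ (Regge–Wheeler) | 2 | $1+\beta$ | 1 | $\ell+p+1$ |
| electric, $E$ (Zerilli) | 2 | — | 0 | $p(\ell+p)(\ell+p+1)/(p+1)$ |

*Table I. The five sectors. Here $\sigma'=d\sigma/dz$, set to zero for Zerilli, and $P$ is the polarization factor up to a $D$-independent constant.*

For generic $D$, Eq. (3) has solutions $\phi_+$ and $\phi_-$ equal to $\rho^k$ and $\rho^{-k-1}$ times series in $1/\rho$ and $w^2\rho^{2\beta}$ with leading term one. Write the ingoing solution as $\phi=A\phi_++B\phi_-$. The bare response is

$$
F_b\propto\frac{(2\ell+p)\,\mu^{-2\epsilon}r_h^{2\ell+p}}{\mathcal N}\,\frac BA,\qquad \mathcal N=P\,\pi^{-\frac{D-1}{2}}\,\Gamma\!\left(\ell+\tfrac{D-1}{2}\right),\tag{5}
$$

with a $D$-independent constant of proportionality. This is Eq. (18) of [7] for $s=0$ and Eq. (4) of [9] for $s=2$. For $s=1$ we adopt it as our convention.

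Rescale $\phi_\pm$ to $\psi_\pm$ so that $\phi\propto\psi_++F_b\psi_-$. Their series coefficients are rational in $\epsilon$, and $\mu$ enters only through $n_D(\mu r)^{2\epsilon}$. At $\omega=0$ they are finite at $\epsilon=0$ and contain no logarithms, as the explicit solutions below show.

Suppose all poles below order $\omega^{2j}$ have been removed. The leading pole at that order then solves the static equation, so we can remove it by adding static solutions with rational pure-pole coefficients. Iterating gives a finite basis $\bar\psi_\pm$. The renormalized response is defined by $\phi\propto\bar\psi_++F\bar\psi_-$ at $\epsilon=0$.

This basis depends on $\mu$ only through $\log\mu r$. The generator of changes of scale is therefore also the generator of the monodromy at large $r$, with eigenvalues $\pm\delta$ [11,12]. It gives the Riccati equation of [7],

$$
\partial_tF=b_0+b_1F+b_2F^2,\tag{6}
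$$

whose coefficients are rational series in $\eta^2$. Since the static solutions have no logarithms, $b_0,b_1=O(\eta^2)$. Generating $r^\ell\log\mu r$ from $r^{-\ell-1}$ requires at least the factor $R_S\omega^{2\ell+2}$, so $b_2=O(\eta^{2\ell+2})$.

The two eigenvectors are the solutions proportional to $\rho^\nu$ and $\rho^{-\nu-1}$. Write them as $\bar\psi_++F_+\bar\psi_-$ and $\bar\psi_-+\bar\psi_+/F_-$. For $\ell\ge1$, both $F_+$ and $1/F_-=O(\eta^{2\ell})$ are rational series in $\eta^2$. If $X$ is the relative amplitude of the second eigenvector in $\phi$, then

$$
F=\frac{F_++X}{1+X/F_-}.\tag{7}
$$

To find $X$ we use the MST representation [6] (Sec. 4 of the review). It writes the ingoing Teukolsky solution as a sum of two terms exchanged by $\nu\to-\nu-1$. Up to a common factor, the first is

$$\frac{\Gamma(2\nu+1)}{\Gamma(\nu+1-\eta)\,\Gamma(\nu+1-s-\eta)}\,\rho^\nu$$

times a Laurent series in $\rho$ whose coefficients are Laurent series in $\eta$ over the rationals. The maps to the master fields [14] have rational coefficients and preserve this form. Shifting the arguments of the Gamma functions by integers gives

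$$
X=\mathcal C\,\frac{(\eta+\delta)^2}{2\delta}\,\mathcal G\,e^{2\delta t},\qquad \mathcal G=\frac{\Gamma(1+\delta-\eta)^2\,\Gamma(1-2\delta)}{\Gamma(1-\delta-\eta)^2\,\Gamma(1+2\delta)},\tag{8}
$$

where $\mathcal C$ is a rational series in $\eta$. Such Gamma-function ratios are familiar from near-far factorization [15].

A monodromy argument, in the spirit of [16], shows that $\mathcal C$ is even. In the eigenbasis, the monodromy at infinity is $M_\infty={\rm diag}(e^{2\pi i\delta},e^{-2\pi i\delta})$. The horizon monodromy $M_1$ has eigenvectors $(1,X(\pm\eta))$ with eigenvalues $e^{\mp2\pi i\eta}$. The product $M_\infty M_1^{-1}$ is the monodromy at $\rho=0$, because the Zerilli singularity $\rho_0$ is only apparent. The exponents at $\rho=0$ are integers, so ${\rm tr}\,M_\infty M_1^{-1}=2$. This condition reads

$$
\frac{X(\eta)}{X(-\eta)}=\frac{\sin^2\pi(\eta+\delta)}{\sin^2\pi(\eta-\delta)}.\tag{9}
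$$

By the reflection formula, $(\eta+\delta)^2\mathcal G$ has the same ratio, so $\mathcal C$ is even.

We can now derive (2). Expanding the Gamma functions gives $\mathcal G e^{2\delta t}=e^{2\delta\tau}[1+O(\eta^6)]$. The normalization $F=\eta+O(\eta^2)$ fixes $\mathcal C(0)=1$ and $F_+(0)=-1/(2\nu_2)$. We may therefore write

$$\mathcal C=1+c_3\eta^2+O(\eta^4),\qquad F_+=c_2\eta^2-\mathcal C\,\frac{\eta^2+\delta^2}{2\delta}+O(\eta^4).$$

For $\ell\ge2$ the denominator of (7) is $1+O(\eta^4)$, and (2) follows.

For $\ell=1$ we must keep $1/F_-\simeq-b_2/2\delta$. Two iterations of (3) show that the solution starting as $\rho^{-2}$ contains $-\frac23\eta^4\rho\log\mu r$. Hence $b_2=-2\eta^4/(9A_0^2)$, with the static amplitude $A_0=2$ for $s=0$ and $A_0=1$ for $s=1$. After absorbing a term linear in $F_{\rm NLL}$ into $c_3$,

$$
F=F_{\rm NLL}-\frac{\eta^2}{9A_0^2\nu_2}F_{\rm NLL}^2\qquad(\ell=1).\tag{10}
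$$

**Next-to-Leading Logarithms and Love Numbers.** In every case the two constants can be read from

$$F=\eta+(t+c_2)\eta^2+(2\nu_2t-2\zeta_2+c_3)\eta^3+O(\eta^4).$$

Let $H_n=\sum_{j=1}^n j^{-1}$, $H_n^{(2)}=\sum_{j=1}^n j^{-2}$ and $O_\ell=\sum_{j=0}^\ell(2j+1)^{-1}$. All derivatives in $z$ are evaluated at $z=0$, where $dp/dz=-1$. The first constant is

$$
c_2=\nu_2\left(1-\frac{\chi}{\ell+1}\right)+\frac{\lambda}{2(\ell+1)},\qquad \chi=\frac{\ell^2-\sigma'^2}{2\ell},\qquad \lambda=O_\ell-\ell-\frac32-\partial_z\log P-2\alpha,\tag{11}
$$

where

$$
\alpha=\begin{cases}2\ell(H_{2\ell}-H_\ell)+\dfrac1{\ell+1}+\dfrac1{\ell+2}&\text{Zerilli},\\[2mm] 2\ell H_{2\ell}-(\ell+\sigma')H_{\ell+s}-(\ell-\sigma')H_{\ell-s}&\text{otherwise}.\end{cases}\tag{12}
$$

Outside the Zerilli sector the second constant is

$$
c_3=-H^{(2)}_{\ell+s}-H^{(2)}_{\ell-s}-2\nu_2\left(2H_{2\ell}-H_{\ell+s}-H_{\ell-s}+\frac1{2\ell+1}\right)+\frac{d}{dz}N(2z).\tag{13}
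$$

Here $N(j)=[1+r_1(j)+r_2(j)]/(2k+1)$ is the rational function defined by

$$
\begin{aligned}
r_1&=\frac{(2j+1)[2\kappa+2\sigma^2-j(j+1)]}{(j+1)[4\kappa-j(j+2)]},\\
r_2&=\frac{(2j+3)[2\kappa+2\sigma^2-(j+1)(j+2)]\,r_1-(j+1)[4\sigma^2-(j+1)^2]}{(j+2)[4\kappa-(j+1)(j+3)]}.
\end{aligned}\tag{14}
$$

The derivative in (13) also acts on $k=\ell(1+z)$ and $\sigma=s+\sigma'z$. At $z=0$ one has $N(0)=\nu_2$. For the Zerilli sector, with $\kappa=\ell(\ell+1)$,

$$
c_3^E=c_3^B-\frac{6(\kappa^4+2\kappa^3+5\kappa^2+16\kappa+6)}{(2\ell+1)\,\kappa^2(\kappa-2)^2(4\kappa-3)}.\tag{15}
$$

For example, the leading electric Love number of every gravitational multipole has the finite part

$$
c_2^E=\frac{1}{2(\ell+1)}\left[(\ell+2)\nu_2+O_\ell-\ell-1-4\ell(H_{2\ell}-H_\ell)-\frac1{\ell+1}-\frac1{\ell+2}\right].\tag{16}
$$

| $\ell$ | $\nu_2$ | $c_2^E$ | $c_2^B$ | $c_3^E$ | $c_3^B$ |
|---|---|---|---|---|---|
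| 2 | $\frac{107}{210}$ | $-\frac{131}{168}$ | $-\frac{377}{630}$ | $-\frac{81247}{22050}$ | $-\frac{614801}{176400}$ |
| 3 | $\frac{13}{42}$ | $-\frac{3623}{3360}$ | $-\frac{5107}{5040}$ | $-\frac{10273}{2940}$ | $-\frac{203507}{58800}$ |

*Table II. Gravitational constants for the two lowest multipoles.*

Expanding (2) gives two new towers, one conservative and one dissipative:

$$
\begin{aligned}
[\eta^{2m+2}\tau^m]\,F&=\frac{(2\nu_2)^{m-1}}{m!}\left[c_3+\nu_2^2+(m-1)\frac{\nu_4}{\nu_2}\right],&& m\ge1,\\
[\eta^{2m+3}\tau^m]\,F&=\frac{(2\nu_2)^{m}}{m!}\left[c_3+m\frac{\nu_4}{\nu_2}\right],&& m\ge0.
\end{aligned}\tag{17}
$$

For the electric quadrupole the MST recursion gives $\nu_4=-1695233/9261000$, so

$$
\begin{aligned}
F^E={}&\eta+\Big(\tau-\frac{131}{168}\Big)\eta^2+\Big(\frac{107}{105}\tau-\frac{81247}{22050}\Big)\eta^3+\Big(\frac{107}{210}\tau^2-\frac{30209}{8820}\tau+\cdots\Big)\eta^4\\
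&+\Big(\frac{11449}{22050}\tau^2-\frac{908671}{220500}\tau+\cdots\Big)\eta^5+\cdots .
\end{aligned}\tag{18}
$$

The ellipses inside the brackets are constants beyond our accuracy. From $\eta^5$ on, these terms lie past $O(G^9)$.

The counterterms depend only on the exterior geometry. Differentiating (2) therefore gives the running for any spherical body. For $\ell\ge2$,

$$
\partial_tF=\eta^2+(c_3+\nu_2^2-2\nu_2c_2)\,\eta^4+2(\nu_2\eta^2+\nu_4\eta^4)F+O(\eta^6).\tag{19}
$$

**Verification.** We compare with three independent calculations.

First, the quadrupole constants $-131/168$ and $-377/630$ in Table II are those of Eqs. (25) and (24) of [9], which were obtained by matching the Compton amplitude. The pole $1/(12\epsilon)$ found there agrees with (28) below.

Second, freezing $n_D$ and $\mathcal N$ at their four-dimensional values, with $t=\log\mu R_S$, replaces $\lambda$ by $-2\alpha$ in (11). The electric constants for $\ell=2,3,4$ then become

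$$-\frac{797}{1260},\qquad-\frac{709}{840},\qquad-\frac{5501}{5775},$$

which are the values of [8].

Third, for the scalar dipole we find $c_2=-19/60$. The fixed-order formulas also hold for the monopole if we set $\kappa=\sigma=\chi=0$ first and read $\nu_2$ as $N(0)=11/6$. They give $c_2=19/12$ and $c_3=-13/18$. All three numbers agree with Table I of [7].

That table also tests the monodromy relation. Equations (6), (7) and (9) imply, for the parts of $F$ even and odd in $\eta$,

$$
\partial_tF_{\rm even}=\delta\left(\frac{\tan\pi\eta}{\tan\pi\delta}+\frac{\tan\pi\delta}{\tan\pi\eta}\right)F_{\rm odd}+2b_2F_{\rm odd}^2 .\tag{20}
$$

At leading order this is the known relation between running and absorption [8,17]. For the monopole, $\delta\simeq\frac76\eta^2$ and $b_2\simeq2\eta^2$ [5,12]. Equation (20) then predicts that the coefficient of $\eta^4t$ is $-\frac{13}{18}+\frac{49}{36}+4=\frac{167}{36}$, again as in [7].

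We have not compared the gravitational $c_3$ with the $O(G^8)$ and $O(G^9)$ results in the supplement of [9], which offer a further test.

**Derivation of the Constants.** It remains to derive (11)–(15). Let $u=A_0\phi_++B_0\phi_-$ be the static solution with $u(1)=1$ (compare [2,3]). Outside the Zerilli sector,

$$
u=\rho^\sigma\,{}_2F_1(\sigma-k,\sigma+k+1;1;1-\rho),\qquad A_0=\frac{\Gamma(2k+1)}{\Gamma(k+1+\sigma)\Gamma(k+1-\sigma)}.\tag{21}
$$

In the Zerilli sector, with $y$ the Legendre function of degree $k$ and argument $2\rho-1$,

$$
u=\frac{[(1-2\rho_0)\rho+\rho_0]\,y+2(1+\beta)(\rho_0-1)\Delta y'/\kappa}{\rho-\rho_0},\qquad A_0=\frac{\Gamma(2k+1)}{\Gamma(k+1)^2}\,\frac{k(k-\beta)}{(k+1)(k+1+\beta)}.\tag{22}
$$

In both cases $B_0$ follows from $A_0$ by $k\to-k-1$. The reflection formula gives $(2k+1)A_0B_0=\chi z+O(z^2)$, and $\partial_z\log A_0$ is the $\alpha$ of (12).

Let $v$ be the static limit of $\phi_-$, and define $g=uv/[(2k+1)A_0]$. Near the horizon, $g=-\log(\rho-1)+h+o(1)$ for a constant $h$. At large $\rho$, $Wg$ contains a term $\nu_2(z)\rho^{2z-1}$. First-order perturbation theory for the exponent identifies $\nu_2(0)$ with $\nu_2$.

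We need the integrals

$$M=\int_1^\infty Wu^2\,d\rho,\qquad T=\int_1^\infty Wg\,d\rho.$$

They are continued analytically, term by term, at infinity. At the horizon we drop powers of $\log(\rho-1)$.

Normalize $\phi\to(\rho-1)^{-iw}$ at the horizon. Integrating $[\Delta(v\phi'-\phi v')]'=-w^2Wv\phi$ gives $A=A_0(1-iwh-w^2T+\cdots)$. The same identity with $u$ in place of $v$ gives $B/A$ through $w^2$. The Wronskian of $\phi(w)$ and $\phi(-w)$ shows that the odd part of $(2k+1)B/A$ is $iw/[A(w)A(-w)]$. Together,

$$
K\equiv(2k+1)A_0^2\frac BA=(2k+1)A_0B_0+iw+w^2(M-h)+iw^3(2T-h^2)+O(w^4).\tag{23}
$$

Using $\log(r_h/R_S)=z(t-\frac12)+O(z^2)$ in (5), we have

$$
F_b=\left[1+z(2\ell t+\lambda)+O(z^2)\right]K,\qquad iw=\eta\left[1+z(t+\tfrac12)+O(z^2)\right].\tag{24}
$$

*Second order.* On either line $k\mp\sigma=\ell\mp s$, the solution (21) is $\rho^{k-\ell}$ times a Laurent polynomial with no power below $\rho^{-s}$. These two directions span the $(k,\sigma)$ plane at $(\ell,s)$, where $u$ is divisible by $\rho^s$. The same statement for $y$ covers (22). Hence, with $a=2(\ell+1)z$,

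$$
Wu^2=\rho^a\left[\text{polynomial}+\frac1{\rho-1}+\frac{d}{(\rho-\rho_0)^2}+\frac{d'}{\rho-\rho_0}\right]+O(z^2),\tag{25}
$$

where $d=d'=0$ outside the Zerilli sector.

By (4), the singular static solution near $\rho_0$ is proportional to $(\rho-\rho_0)^{-1}-W'(\rho_0)/2W(\rho_0)+\cdots$. So $W$ times any product of two static solutions has zero residue there, which fixes $d'=-ad/\rho_0$. The displayed terms of (25) then integrate to $-1/a-I+O(z)$, where

$$I=\int_0^1\Big(Wu^2-\frac1{\rho-1}\Big)d\rho\,\Big|_{z=0}.$$

The finite part has become an integral over the black hole interior.

The remainder in (25) matters only through the $1/\rho$ tail. The cross term $2A_0B_0W\phi_+\phi_-$ has the tail $2\nu_2\chi z\,\rho^{2z-1}$, which (25) counts with exponent $a-1$ in place of $2z-1$. Correcting this adds

$$2\nu_2\chi z\Big(\frac1a-\frac1{2z}\Big)=-\frac{\ell\nu_2\chi}{\ell+1}.$$

To evaluate $I$, note that $u$ is rational at $z=0$. Reduction of order gives $g=u^2\log[\rho/(\rho-1)]$ plus a rational function equal to $h$ at $\rho=1$. The integral of $Wg$ around a large circle is $2\pi i\nu_2$. Collapsing the contour onto the cut $0\le\rho\le1$ and the pole at $\rho=1$ gives $\nu_2=I+h$. In all five sectors, therefore,

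$$
M-h=-\frac1{2(\ell+1)z}-\nu_2-\frac{\ell\,\nu_2\chi}{\ell+1}+O(z).\tag{26}
$$

*Third order.* The tail of $Wg$ gives $T$ the pole $-\nu_2/2z$. Define $c_3$ by

$$
2T-h^2=-\frac{\nu_2}{z}+2\zeta_2-c_3+O(z).\tag{27}
$$

Insert (26) and (27) in (23) and (24), using $1/z=1/(2\epsilon)-1$. The poles are removed by

$$
F_b=F+\eta^2\left[\frac1{4(\ell+1)\epsilon}+\frac{\nu_2}{2\epsilon}F\right]+O(\eta^4).\tag{28}
$$

The static part of $F$ is $2\chi\epsilon+O(\epsilon^2)$. It vanishes in four dimensions, but it contributes $\nu_2\chi\eta^2$ to the last term of (28). Subtracting this contribution gives (11). The coefficient of $\eta^3$ in $F$ is $2\nu_2t-2\zeta_2+c_3$, so (27) does define the constant in (2).

To compute it outside the Zerilli sector, split

$$W=\frac{\rho^{2z}}{\rho-1}+\rho^{2z}(1+\rho+\rho^2).$$

The first piece converges at infinity and may be evaluated at $z=0$. With this piece alone, (3) is hypergeometric and

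$$A=\frac{\Gamma(2k+1)\Gamma(1-2iw)}{\Gamma(k+1+\sigma-iw)\Gamma(k+1-\sigma-iw)}.$$

Expanding $A(w)A(-w)$ shows that it contributes $2\zeta_2+H^{(2)}_{\ell+s}+H^{(2)}_{\ell-s}$ to $2T-h^2$.

The second piece involves the moments $T_m=\int_1^\infty\rho^mg\,d\rho$. As a product of two static solutions, $g$ obeys

$$
(\Delta(\Delta g')')'=4\Delta Ug'+2(\Delta U)'g.\tag{29}
$$

Multiply by $\rho^m$ and integrate by parts. The horizon terms vanish, leaving

$$(m+1)[4\kappa-m(m+2)]T_{m+1}=(2m+1)[2\kappa+2\sigma^2-m(m+1)]T_m-m(4\sigma^2-m^2)T_{m-1}.$$

For $j=2z$ the moment $T_{j-1}$ is finite. Hence $T_{j+1}=r_1T_j$ and $T_{j+2}=r_2T_j$ up to $O(z)$, with $r_1$ and $r_2$ as in (14).

The last moment follows from $uv=[\Delta(v\,\partial_\kappa u'-v'\partial_\kappa u)]'$, which gives

$$(2k+1)T_j=-\frac1j+\partial_k\log A_0+\frac1{2k+1}+O(z).$$

The second piece of $T$ is $N(2z)$ times this expression. Since $\partial_k\log A_0=2H_{2\ell}-H_{\ell+s}-H_{\ell-s}$ at $z=0$, we obtain (13).

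*Parity splitting.* In any sector, the finite part of $2T$ is its four-dimensional value with a sharp cutoff, with powers and logarithms of the cutoff dropped, minus $\partial_z\nu_2(z)$. We compare both contributions for $E$ and $B$.

For $U=\kappa+U_1/\rho+U_2/\rho^2+\cdots$, the large-$\rho$ expansion of (29) gives

$$\nu_2(z)=\frac{15\kappa-11+3U_1(U_1+2-2\kappa)/\kappa-4U_2}{2(2k+1)(4\kappa-3)}.$$

The magnetic sector has $U_1=-(1+\beta)^2$ and $U_2=0$. The electric sector has $U_1=2(1+\beta)(\rho_0-1)$ and $U_2=2(2+\beta)\rho_0(\rho_0-1)$. The two expressions agree at $z=0$, and

$$
\partial_z(\nu_2^E-\nu_2^B)=-\frac{6[\kappa^2(\kappa-2)+30]}{(2\ell+1)\,\kappa(\kappa-2)^2(4\kappa-3)}.\tag{30}
$$

For the cutoff integrals we use Chandrasekhar's four-dimensional map [14]. With $\Psi=\rho\phi$ and $\partial_*=(1-1/\rho)\partial_\rho$, it reads

$$\Psi^E=\frac{(\partial_*+Y)\Psi^B}{\omega_0},\qquad Y=\omega_0+\frac{3(\rho-1)}{\rho^2[(\kappa-2)\rho+3]},\qquad\omega_0=\frac{\kappa(\kappa-2)}6 .$$

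On static solutions the inverse map is $(-\partial_*+Y)/\omega_0$. It follows that

$$\Psi_1^E\Psi_2^E=\Psi_1^B\Psi_2^B+\partial_*(\Psi_1^E\Psi_2^B)/\omega_0 .$$

Take $\Psi_1=\rho u$ and $\Psi_2=\rho g/u$, so that $Wg\,d\rho=\Psi_1\Psi_2\,dr_*$. The boundary terms give $h^E=h^B-1/\omega_0$ and $T^E_{\rm cut}=T^B_{\rm cut}+(C-h^B)/\omega_0$, where $C$ is the constant term of $\Psi_1^E\Psi_2^B$ at infinity.

Since $Y=\omega_0+O(\rho^{-2})$ and $\Psi_2^B\partial_*\Psi_1^B=\frac12[1+\partial_*(\rho^2g^B)]$, this constant is

$$C=\frac1{2\ell+1}\left[\frac{\kappa+4}{2\kappa}+\frac{\ell+1}{\omega_0}\right].$$

The electric value of $2T_{\rm cut}-h^2$ therefore exceeds the magnetic one by

$$
\frac{2C}{\omega_0}-\frac1{\omega_0^2}=\frac{6(\kappa^2+2\kappa-2)}{(2\ell+1)\kappa^2(\kappa-2)^2}.\tag{31}
$$

By (27), $c_3^E-c_3^B$ equals (30) minus (31). This is (15).

**Conclusions.** Equation (2) extends the closed form of [5] by one full logarithmic order, in the scheme used for two-body calculations. For every gravitational multipole and both parities, it fixes the first conservative Love number, the first correction to absorption, and the two towers they generate. The calculation needs only static solutions near four dimensions, because the monodromy relation (9) replaces the fourth-order calculation that would otherwise enter (19).

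The constants are specific to minimal subtraction, and the $\tau$-independent terms at $\eta^4$ and beyond are not determined here. By (7) and (8), the next order requires one more rational coefficient in each of $F_+$ and $\mathcal C$, together with the leading term of $1/F_-$ for the quadrupole. Whether these also have closed forms for all $\ell$ is open.
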